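# A short proof of the Schwartz extension theorem on superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and De Bie showed that their inner product on $\mathbb R^{m|2n}$, for which the super Laplacian and the norm squared are symmetric, extends to the super Schwartz space but not to the square integrable superfunctions. We give a short proof of this theorem and of the accompanying Hermite representation theorem. The key observation is that the sign operator defining the inner product is, block by block, a polynomial of degree at most $n$ in one second-order operator. No special function or change-of-basis coefficient is computed, and the resulting comparison of norms has the optimal exponent.

## 1. Setting and statement

Fix $n\ge1$ and $m$ with $M=m-2n>0$. (For $n=0$ the two inner products below coincide.) Let $\Lambda$ be the complex Grassmann algebra on $\xi_1,\dots,\xi_{2n}$, with monomial basis $\xi_A$. A superfunction is a sum $f=\sum_A f_A(x)\xi_A$ with $x\in\mathbb R^m$, and complex conjugation acts on the coefficients $f_A$. We write $\mathcal S$, $L^2$, $\mathcal S'$ for the usual spaces on $\mathbb R^m$ tensored with $\Lambda$. Put

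$$r^2=\sum_i x_i^2,\qquad \Delta_b=\sum_i\partial_{x_i}^2,\qquad \mathbb E_b=\sum_i x_i\partial_{x_i},$$

$$\theta^2=-\sum_{j=1}^n\xi_{2j-1}\xi_{2j},\qquad \Delta_f=-4\sum_{j=1}^n\partial_{\xi_{2j-1}}\partial_{\xi_{2j}},\qquad \mathbb E_f=\sum_{j=1}^{2n}\xi_j\partial_{\xi_j}.$$

The operators $R^2=r^2+\theta^2$, $\Delta=\Delta_b+\Delta_f$ and $\mathbb E=\mathbb E_b+\mathbb E_f$ satisfy

$$[\Delta,R^2]=4\mathbb E+2M,\qquad [\mathbb E,R^2]=2R^2,\qquad [\mathbb E,\Delta]=-2\Delta. \tag{1}$$

They act on the space of weighted polynomials

$$V=(\mathbb C[x]\otimes\Lambda)\,e^{-R^2/2}=\mathbb C[x]e^{-r^2/2}\otimes\Lambda .$$

The Berezin integral is $\int f=\pi^{-n}\int_{\mathbb R^m}f_{\{1,\dots,2n\}}\,dx$.

**The first inner product** is the usual one on $L^2$:

$$\langle f|g\rangle_1=(2\pi)^{-n}\sum_A2^{|A|}\int_{\mathbb R^m}f_A\overline{g_A}\,dx=\int f\,(*\bar g).$$

Here $*\xi_A=\pm2^{|A|-n}\xi_{A^c}$, with the sign that makes $\xi_A(*\xi_A)$ a positive multiple of $\xi_1\cdots\xi_{2n}$. The map $*$ permutes the normalized monomials up to sign, so it is unitary.

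**The second inner product** is defined through the harmonic decomposition of [3, 4]. Let $\mathcal H^b_p\subset\mathbb C[x]$ and $\mathcal H^f_q\subset\Lambda$ be the homogeneous elements of degrees $p$ and $q$ killed by $\Delta_b$ and $\Delta_f$ respectively. There are real polynomials $P_{k,p,q}$, homogeneous of degree $k$ in $(r^2,\theta^2)$, such that $\Delta$ kills $P_{k,p,q}\mathcal H^b_p\mathcal H^f_q$ and

$$V=\bigoplus_{\substack{k,p,q\ge0\\ k+q\le n}}U_{k,p,q},\qquad U_{k,p,q}=\mathbb C[R^2]\,P_{k,p,q}\,\mathcal H^b_p\,\mathcal H^f_q\,e^{-R^2/2}. \tag{2}$$

On $U_{k,p,q}$, the operator $T$ multiplies by $(-1)^k$ and applies to the factor in $\mathcal H^f_q$ the linear anti-automorphism given by $\xi_{2j-1}\mapsto\xi_{2j}$, $\xi_{2j}\mapsto-\xi_{2j-1}$. By [2, §5],

$$\langle f|g\rangle_2=\int f\,T\bar g \tag{3}$$

is an inner product on $V$ for which $R^2$ and $\Delta$ are symmetric.

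Let $N=\frac12(R^2-\Delta-M)$. Step 1 below shows that $N$ is diagonalizable on $V$ with nonnegative integer eigenvalues, so real powers of $N+1$ are defined on $V$.

**Theorem.**

**(a)** *There is a constant $C=C(m,n)$ such that, for all $f\in V$ and $s\in\mathbb R$,*

$$C^{-1}\|(N+1)^{s-n/2}f\|_1\le\|(N+1)^sf\|_2\le C\|(N+1)^{s+n/2}f\|_1 .$$

**(b)** *Both $T$ and $\langle\cdot|\cdot\rangle_2$ have unique continuous extensions to $\mathcal S$. The extended form is an inner product, it is still given by (3), and $R^2$ and $\Delta$ are symmetric for it.*

**(c)** *Let $(\phi_i)$ be any $\langle\cdot|\cdot\rangle_2$-orthonormal basis of $V$ with $N\phi_i=d_i\phi_i$, for example the spherical Hermite functions. Then $(a_i)\mapsto\sum a_i\phi_i$ is a topological isomorphism onto $\mathcal S$ from the sequence space defined by the norms*

$$\Big(\sum_i(d_i+1)^{2s}|a_i|^2\Big)^{1/2},\qquad s=0,1,2,\dots \tag{4}$$

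*The series converges in $\mathcal S$, and no other series in the $\phi_i$ converges to the same function, even in $L^2$.*

**(d)** *The Hilbert space completion $\mathbf L$ of $(V,\|\cdot\|_2)$ satisfies $\mathcal S\subset\mathbf L\subset\mathcal S'$, with continuous inclusions.*

**(e)** *The form $\langle\cdot|\cdot\rangle_2$ has no continuous extension from $V$ to $L^2$. Moreover, neither of $\mathbf L$ and $L^2$ contains the other.*

## 2. Previous work and what is new

The extension theorem, consisting of (b) and the first assertion of (e), is due to Coulembier and De Bie [1, Theorem 4.1, Lemma 4.8, Theorem 4.9]. So are the Hermite representation (c) and the Gelfand triple (d) [1, Theorem 4.5, Corollary 4.6, Lemma 5.4]. Numbering refers to the arXiv version. I know of no other proof. Later work on Hilbert superspaces, such as [7, 8], uses $L^2$ rather than $\mathbf L$.

The proof in [1] estimates the matrix relating two explicit Laguerre bases. It evaluates the initial entries by integration over the supersphere, derives a recursion for the others, and controls the recursion by an asymptotic lemma and a double induction. The resulting bound is $O((d+1)^{n/2+1})$ at energy level $d$. The negative statement about $L^2$ also uses an explicit entry.

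The present proof replaces these computations by Lagrange interpolation for the positive statement and by rescaling a Gaussian for the negative one. It also gives the new estimate (a), whose exponent $n/2$ is optimal.

We use no result proved in [1]. The algebraic facts quoted with (2) and (3) precede [1], are needed to state the theorem, and contain no estimates. Besides standard facts on spherical harmonics in $\mathbb R^m$, the only other input is the classical Hermite expansion [5], which [1] also uses:

> **(H)** Let $N_b=\frac12(r^2-\Delta_b-m)$. The Hermite functions $h_\alpha$ are orthonormal in $L^2(\mathbb R^m)$ and satisfy $N_bh_\alpha=|\alpha|h_\alpha$. Those with $|\alpha|\le d$ span $\mathbb C[x]_{\le d}\,e^{-r^2/2}$. The space $\mathcal S(\mathbb R^m)$ is the completion of the span of all $h_\alpha$ for the norms $\|(N_b+1)^sf\|_{L^2}$, $s=0,1,2,\dots$

Writing projections as polynomials in a Casimir operator is a classical algebraic device. See [6] for the underlying polynomial identities and [3] for its use in superspace. Here we use it to estimate norms, which works because the degree of the polynomial stays bounded. Step 3 is the standard way of comparing two positive forms attached to one indefinite form, as in the theory of Krein spaces [9].

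## 3. Proof of the theorem

Operator norms refer to $\|\cdot\|_1$. Implied constants depend only on $m$ and $n$.

### Step 1. The oscillator

We have

$$N=N_b+\sum_{j=1}^n(1+K_j),\qquad K_j=-\tfrac12\xi_{2j-1}\xi_{2j}+2\partial_{\xi_{2j-1}}\partial_{\xi_{2j}}.$$

The operator $K_j$ acts only on the $j$th pair of Grassmann variables. It kills $\xi_{2j-1}$ and $\xi_{2j}$, and it interchanges $1$ and $-\frac12\xi_{2j-1}\xi_{2j}$, which have the same norm. So the $K_j$ are commuting Hermitian operators with eigenvalues $0,\pm1$.

By (H), $V$ is therefore the direct sum of the finite-dimensional spaces $V_d=\ker(N-d)$, $d\ge0$. These are mutually orthogonal for both inner products, since $N$ is symmetric for both. The commuting operators $N$ and $N_b$ satisfy $N_b\le N\le N_b+2n$, so (H) also gives

$$\mathcal S\text{ is the completion of }V\text{ for the norms }\|(N+1)^sf\|_1,\quad s=0,1,2,\dots \tag{5}$$

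Furthermore $V_d\subset F_d:=\mathbb C[x]_{\le d}\,e^{-r^2/2}\otimes\Lambda$, and for $f\in F_d$,

$$\sum_i\big(\|x_if\|_1^2+\|\partial_{x_i}f\|_1^2\big)=\langle(2N_b+m)f|f\rangle_1\le(2d+m)\|f\|_1^2 .$$

Since $x_i$ and $\partial_{x_i}$ map $F_d$ into $F_{d+1}$, applying this twice gives

$$\|r^2f\|_1+\|\Delta_bf\|_1+\|\mathbb E_bf\|_1=O(d+1)\,\|f\|_1\qquad(f\in V_d). \tag{6}$$

### Step 2. The sign operator

Let $\sigma$ be the *automorphism* of $\Lambda$ given by $\xi_{2j-1}\mapsto\xi_{2j}$, $\xi_{2j}\mapsto-\xi_{2j-1}$. It is unitary and fixes $\theta^2$. Reversing a product of $q$ generators multiplies it by $(-1)^{\lfloor q/2\rfloor}$. Hence

$$T=\sigma J,\qquad\text{where } J=(-1)^{k+\lfloor q/2\rfloor}\text{ on }U_{k,p,q}.$$

**Lemma.** *$J$ preserves $V_d$, and $\kappa_d:=\|J|_{V_d}\|=O((d+1)^n)$.*

*Proof.* Consider the parity operator $\Pi=(-1)^{\mathbb E_f}$ and the Casimir operators

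$$\Omega=\mathbb E(\mathbb E+M-2)-R^2\Delta,\qquad \Omega_b=\mathbb E_b(\mathbb E_b+m-2)-r^2\Delta_b .$$

By (1), $\Omega$ commutes with $R^2$ and $\Delta$. Summing the exponential series shows that it commutes with multiplication by $e^{-R^2/2}$. On homogeneous harmonic polynomials of degree $\ell$ it equals $\ell(\ell+M-2)$.

The operator $\Omega_b$ is minus the Laplacian of the ordinary sphere $S^{m-1}$. It commutes with $r^2$, $\Delta_b$, $\mathbb E_b$ and all operators on $\Lambda$. Thus $N,\Pi,\Omega_b,\Omega$ commute with one another, and the first three are symmetric for $\langle\cdot|\cdot\rangle_1$. On $U_{k,p,q}$, with $\nu=2k+q\in\{0,\dots,2n\}$, we have

$$\Omega_b=p(p+m-2),\quad \Pi=(-1)^\nu,\quad \Omega=(p+\nu)(p+\nu+M-2),\quad J=(-1)^{\lfloor\nu/2\rfloor}. \tag{7}$$

Split $V_d$ into the joint eigenspaces $W$ of $\Omega_b$ and $\Pi$. These are orthogonal for $\langle\cdot|\cdot\rangle_1$ and invariant under $B:=\Omega-\Omega_b$. It suffices to show that $J$ preserves each $W$ and satisfies the bound there.

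By (2) and (7), the choice of $W$ fixes $p$ and the parity of $\nu$. This leaves at most $n+1$ values of $\nu$. They give distinct eigenvalues of $\Omega$, because increasing $\ell$ by $2$ increases $\ell(\ell+M-2)$ by $4\ell+2M>0$.

So $B|_W$ is diagonalizable, its spectrum $\Sigma$ consists of at most $n+1$ integers, and $J$ acts on its $\lambda$-eigenspace by a sign $\varepsilon_\lambda$. In particular $J$ preserves $W$, and Lagrange interpolation gives

$$J|_W=\sum_{\lambda\in\Sigma}\varepsilon_\lambda\prod_{\mu\in\Sigma\setminus\{\lambda\}}\frac{B|_W-\mu}{\lambda-\mu}.$$

Since $|\lambda-\mu|\ge1$ and $|\mu|\le\|B|_W\|$, we obtain

$$\|J|_W\|\le(n+1)\big(1+2\|B|_W\|\big)^n .$$

Finally, the terms $\mathbb E_b^2$ and $r^2\Delta_b$ cancel in $B$:

$$B=2(\mathbb E_f-n)\mathbb E_b-r^2\Delta_f-\theta^2\Delta_b+\mathbb E_f(\mathbb E_f+M-2)-\theta^2\Delta_f .$$

This is a combination of $\mathbb E_b$, $r^2$, $\Delta_b$ and $1$ whose coefficients are fixed operators on the finite-dimensional space $\Lambda$. By (6), $\|B|_W\|=O(d+1)$. ∎

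### Step 3. Comparison of the norms: part (a)

Put $G=*^{-1}\sigma J$. The maps $*$, $\sigma$ and $J$ commute with conjugation, so

$$\langle f|g\rangle_2=\langle f|Gg\rangle_1\qquad(f,g\in V).$$

The spaces $V_d$ are orthogonal for both inner products. Hence $G$ preserves each $V_d$, and it is Hermitian and positive definite there.

Since $*^{-1}\sigma$ is unitary, $\|Gf\|_1=\|Jf\|_1$. Since $J^2=1$, the maximum and minimum of $\|Jf\|_1/\|f\|_1$ on $V_d\setminus\{0\}$ are $\kappa_d$ and $\kappa_d^{-1}$. These are therefore the extreme eigenvalues of $G|_{V_d}$, and

$$\kappa_d^{-1}\|f\|_1^2\le\|f\|_2^2\le\kappa_d\|f\|_1^2\qquad(f\in V_d), \tag{8}$$

with both constants optimal. Multiply by $(d+1)^{2s}$, sum over $d$ and apply the Lemma. This proves (a).

### Step 4. Completion: parts (b), (c) and (d)

By (a) and (5), $\mathcal S$ is also the completion of $V$ for the norms $\|(N+1)^sf\|_2$. In the basis $(\phi_i)$ these are the norms (4) on finite sequences. This gives the isomorphism in (c) and the convergence in $\mathcal S$. The coefficients of any $L^2$-convergent expansion are determined by its sum, because the functional $f\mapsto\int f\,T\bar\phi_i$ is continuous on $L^2$ and takes $\phi_j$ to $\delta_{ij}$. This proves (c).

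Under this isomorphism $\langle\cdot|\cdot\rangle_2$ extends to the continuous inner product $\sum a_i\bar b_i$. By the Lemma and (5), $J$ extends to a continuous involution of $\mathcal S$, so $T=\sigma J$ extends to a topological automorphism. Formula (3) and the symmetry of $R^2$ and $\Delta$ persist by continuity. The extensions are unique because $V$ is dense. This proves (b).

In the same coordinates $\mathbf L=\ell^2$, so $\mathcal S\subset\mathbf L$ continuously. Identify $\mathcal S'$ with the dual of $\mathcal S$ through the pairing $\int fg$. By (b),

$$\int fg=\langle f|T^{-1}\bar g\rangle_2\qquad(f,g\in\mathcal S).$$

The right side makes sense for all $f\in\mathbf L$. By Cauchy–Schwarz it extends the inclusion $\mathcal S\subset\mathcal S'$ to a continuous map $\mathbf L\to\mathcal S'$. This map is injective because $T^{-1}\bar g$ runs through $\mathcal S$, which is dense in $\mathbf L$. This proves (d).

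### Step 5. Scaling: part (e)

By (1) and (b), the operator $\mathbb E+\frac M2=\frac14[\Delta,R^2]$ is skew-symmetric for $\langle\cdot|\cdot\rangle_2$ on $\mathcal S$. The ordinary Gaussians $g_t=e^{-tr^2}$, $t>0$, form a differentiable curve in $\mathcal S$ with $2t\,\partial_tg_t=\mathbb Eg_t$. Therefore

$$t\frac{d}{dt}\|g_t\|_2^2=\operatorname{Re}\langle\mathbb Eg_t|g_t\rangle_2=-\frac M2\|g_t\|_2^2 .$$

So $\|g_t\|_2^2$ is a positive multiple of $t^{-M/2}$, whereas $\|g_t\|_1^2$ is a positive multiple of $t^{-m/2}$. Hence

$$\|g_t\|_2=c\,t^{n/2}\|g_t\|_1\qquad\text{for some }c>0. \tag{9}$$

A continuous extension to $L^2$ would give $\|f\|_2\le C\|f\|_1$ on $V$, and hence on $\mathcal S$. This contradicts (9) as $t\to\infty$.

Both $L^2$ and $\mathbf L$ embed continuously in $\mathcal S'$. By the closed graph theorem, an inclusion of either in the other would be bounded. Letting $t\to\infty$ and $t\to0$ in (9) excludes both inclusions. This proves (e) and completes the proof of the theorem. ∎

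## 4. Complements

Nothing in this section is needed for the proof above.

**Proposition.** *In neither inequality of (a) can $n/2$ be replaced by a smaller number.*

*Proof.* Suppose one of them holds with $a<n/2$ in place of $n/2$. We may assume $a\ge0$. Both constants in (8) are optimal, so in either case $\kappa_d=O((d+1)^{2a})$. Then (8) and Hölder's inequality give

$$\|f\|_2\le C\|(N+1)^af\|_1\le C\,\|f\|_1^{1-a/n}\,\|(N+1)^nf\|_1^{a/n}$$

on $V$, and by continuity on $\mathcal S$. For $t\ge1$, the substitution $y=\sqrt t\,x$ shows that $\|(N+1)^ng_t\|_1=O(t^n)\|g_t\|_1$. Thus $\|g_t\|_2=O(t^a)\|g_t\|_1$, contradicting (9). ∎

**The change-of-basis coefficients.** Let $\phi,\psi\in V_d$ satisfy $\|\phi\|_2=\|\psi\|_1=1$. By (8) and Cauchy–Schwarz,

$$|\langle\phi|\psi\rangle_1|,\ |\langle\psi|\phi\rangle_2|\le\kappa_d^{1/2}=O\big((d+1)^{n/2}\big).$$

The coefficients $\alpha$ and $\beta$ of [1] are of this form. So we recover [1, Corollary 3.5], with the exponent $n/2+1$ lowered to $n/2$.

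This also repairs a step in the arXiv version of [1]. There the corollary is deduced from Theorem 3.4, which asserts that $|\alpha_{j,k,p,q,s}|^2\le Cj^{\,n-q-2s+2}p^{\,s-k}$. That bound fails for $2\le s\le n$. To see this, take $k=q=0$ and $p=1$. The Laguerre addition formula

$$L_j^{M/2}(R^2)=\sum_{s=0}^jL_{j-s}^{m/2}(r^2)\,L_s^{-n-1}(\theta^2)$$

and the normalizations in [1] give, for each fixed $s\le n$ and some $c_s>0$,

$$|\alpha_{j,0,1,0,s}|^2=c_s\,\frac{j!}{\Gamma(j+\frac M2+1)}\cdot\frac{\Gamma(j-s+\frac m2+1)}{(j-s)!}\sim c_s\,j^n\qquad(j\to\infty).$$

The rest of [1] uses Theorem 3.4 only through Corollary 3.5, so its conclusions are unaffected.
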